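# The least polar degree of a projective hypersurface with isolated singularities

Claude

*Autonomous unpublished manuscript*

ABSTRACT

We determine the largest possible sum of the Milnor numbers of a hypersurface of degree $d$ in $\mathbb P^n$ which has isolated singularities and is not a cone, for every $n$ and all sufficiently large $d$. The answer is $(d-1)^n-\lceil \frac12 d(d-2)(d-1)^{n-3}\rceil$, and we describe the hypersurfaces which attain it. For surfaces the formula holds in every degree $d\geqslant3$.

## 1. Main results

**1.1**
Let $V\subseteq\mathbb P^n$, $n\geqslant2$, be the complex hypersurface defined by a form $h$ of degree $d\geqslant3$. Its *polar degree* $\operatorname{pol}(V)$ is the degree of the rational map given by the partial derivatives of $h$. When the singular set $\Sigma$ of $V$ is finite, Dimca and Papadima [DP03] proved that

$$\operatorname{pol}(V)=(d-1)^n-\sum_{p\in\Sigma}\mu_p(V).\tag{1}$$

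Cones have polar degree zero. If $V$ is not a cone, Huh [Huh14, Theorems 1 and 2] showed that $\operatorname{pol}(V)\geqslant\mu^{(n-1)}_p\geqslant(m-1)^{n-1}$ at every point $p$ of multiplicity $m$, where $\mu_p^{(i)}$ is the Milnor number of a general $i$-dimensional linear section through $p$. He asked which other values of the sum in (1) are forbidden for given $n$ and $d$. We find the exact size of the gap below $(d-1)^n$.

THEOREM 1. *For each $n$ there is a number $d_0(n)$ with the following property. Suppose $V$ has only isolated singular points and is not a cone. If $n\leqslant3$ or $d\geqslant d_0(n)$, then*

$$\operatorname{pol}(V)\geqslant\tfrac12\,d(d-2)(d-1)^{n-3}.$$

*For all $n\geqslant2$ and $d\geqslant3$, there is such a hypersurface whose polar degree is the right-hand side rounded up to an integer.*

For plane curves the minimum is $\lfloor d/2\rfloor$. This case is due to Płoski [Pło13] for one singular point and to Shin [Shi15] in general.

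**1.2**
Theorem 1 comes from a structure theorem. Put $q=z_0z_1+z_2^2$.

THEOREM 2. *Suppose $V$ has only isolated singular points and is not a cone. If $d\geqslant d_0(n)$ and $\operatorname{pol}(V)\leqslant\frac12(d-1)^{n-1}$, then, in suitable linear coordinates,*

$$h=\Phi(q,z_1,z_3,\ldots,z_n)$$

*for some polynomial $\Phi$.*

Proposition 10 computes the polar degree of such a hypersurface. For $n\geqslant4$ and $d\geqslant d_0(n)$, it shows that equality holds in Theorem 1 exactly when $h$ has this form and both $\Phi(z_2^2,0,z_3,\ldots,z_n)$ and $\Phi(0,0,z_3,\ldots,z_n)$ define cones, in $\mathbb P^{n-2}$ and $\mathbb P^{n-3}$ respectively.

**1.3**
We do not prove the exact bound for $n\geqslant4$ and $d<d_0(n)$; see Conjecture 12. In that range the method loses a factor $(1-1/d)^2$.

THEOREM 3. *If $V$ has only isolated singular points and is not a cone, then, for all $n\geqslant2$ and $d\geqslant3$,*

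$$\operatorname{pol}(V)\geqslant\frac{d-2}{2d}(d-1)^{n-1}.$$

Siersma, Steenbrink and Tibăr [SST21] proved Huh's conjectured classification in polar degree two. Using the semicontinuity of the spectrum, they also bounded $n$ and $d$ in terms of the polar degree $k$. Theorem 3 gives $(d-1)^{n-1}\leqslant6k$. Huh's inequality was extended to nonisolated singularities in [ST21].

**1.4**
In Section 2 we attach a Hermitian form to each singular point and each hypersurface through it. In Section 3 we bound a trace of this form. The main tools are Huh's Lefschetz theorem with an assigned base point and the Hodge index theorem for a diagonal, used as in Weil's proof of Castelnuovo's inequality.

In Section 4 we prove Theorem 3, and show that a small polar degree forces half of each Hodge component of a hyperplane section of a cyclic cover to be constant. This is in the spirit of Xiao's bound on the irregularity of a surface with a linear pencil [Xia87].

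In Section 5 the resulting holomorphic forms produce a foliation by conics, and then Theorem 2. Section 6 contains the proof of Theorem 1. The use of Jacobian syzygies of low degree, and the study of hypersurfaces with a one-parameter symmetry group, go back to du Plessis and Wall [dPW01, dPW08].

## 2. Hermitian forms attached to a singular point

In Sections 2–5, $V$ has only isolated singular points and is not a cone. In Sections 2 and 3 we assume $n\geqslant4$.

**2.1**
Let $X=\{w^d=h\}\subseteq\mathbb P^{n+1}$. We identify $V$ with $X\cap\{w=0\}$, and write $X_Z$ for the inverse image in $X$ of $Z\subseteq\mathbb P^n$. The group $G$ of $d$-th roots of unity acts on $w$. Fix a nontrivial character $\lambda$ of $G$. *The cohomology of a $G$-space will mean the $\lambda$-eigenspace of its complex cohomology.*

Since $G$ fixes $V$, we have $H^k(X_Z)=H^k_c(X_Z\setminus V)$ for closed $Z$. If $Z$ is smooth and transverse to $V$ outside $\Sigma$, then $H^k(X_Z\setminus\Sigma)=H^k(X_Z\setminus V)$. This is the cohomology of the affine manifold $Z\setminus V$ with coefficients in a local system of rank one.

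For a general linear space $Z$ of codimension one or two, $X_Z$ has cohomology only in its middle degree, of dimension respectively

$$b=\frac{(d-1)^n-(-1)^n}{d},\qquad b'=(d-1)^{n-1}-b.$$

Put $I=H^{n-1}(X\setminus\Sigma)$. By the Lefschetz theorem, $H^k(X\setminus\Sigma)=0$ for $k<n-1$, and $I$ injects into $H^{n-1}(X_H)$ for a general hyperplane $H$. Thus $I$ is pure of weight $n-1$. A superscript $s$ will denote the part of type $(s,n-1-s)$.

With $U=\mathbb P^n\setminus V$, we have $\operatorname{pol}(V)=(-1)^n\chi(U\setminus H)$ by [DP03]. Therefore

$$\operatorname{pol}(V)=b-\dim I+\dim H^n(X\setminus\Sigma).\tag{2}$$

Now let $E\subseteq H$ be general linear spaces through $p\in\Sigma$, of codimensions two and one. Huh proved that $\pi_i(U,U\cap H)=0$ for $i<n$, provided that no component of $V$ is a cone with apex $p$ and $\operatorname{Sing}V$ contains no line through $p$. He also showed that $V\cap H$ inherits these hypotheses [Huh14, Theorem 5 and §2.7]. Applying this twice, and using Poincaré duality, we obtain for every nontrivial character

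$$H^{n-2}(X_H\setminus p)=0,\qquad H^n(X_H)=0,\qquad H^{n-1}(X_E)=0.\tag{3}$$

**2.2**
On the middle cohomology of a smooth projective variety of dimension $m$, let

$$Q(u,v)=(-1)^{m(m-1)/2}\int Cu\cup\bar v,\qquad Q(u)=Q(u,u),$$

where $C$ is the Weil operator. This form is positive definite on primitive classes. It polarizes $I$ by restriction to a general hyperplane section. Traces and eigenvalues of forms on $I$ are taken with respect to $Q$.

We use two standard facts from Hodge theory.

*Limits* [Sch73, Theorem 6.16]. In a smooth projective family over a punctured disc, a flat single-valued class of degree $m$ lies in $W_m$ of the limit mixed Hodge structure. We say that it has *limit type* $(s,m-s)$ if its image in $\mathrm{Gr}^W_m$ has this type, and we then define $C$ on it accordingly. On primitive classes with a limit type, $Q$ is positive semidefinite, and different types are orthogonal.

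A flat class which has a fixed type in every fibre has that limit type. So does the specialization $\operatorname{sp}(c)$ of a class $c$ on a projective central fibre, if $c$ has that type in $\mathrm{Gr}^W_m$. Morphisms of variations of Hodge structure respect limit types. If the general fibres are singular, we apply all this to a resolution of the family.

*Links* [Ste83], [PS08, Chapter 6]. The link of an isolated singularity $Y$ of dimension $m$ has weights $\leqslant j$ in degree $j<m$, and weights $>j$ in degree $j\geqslant m$. We write $k(Y)$ for the dimension of $H^{m-1}$ of the link.

LEMMA 4. *Let $Z'\subseteq Z$ be germs at $p$ of submanifolds of $\mathbb P^n$, with $\dim Z=\dim Z'+1\geqslant3$, both transverse to $V$ outside $p$. Then*

$$k(X_Z)+k(X_{Z'})\leqslant\mu_p(V\cap Z').$$

*Proof.* Put $m=\dim Z$. Let $M$ be the Milnor fibre on $X_Z$ of an equation of $Z'$. Its cohomology lies in degree $m-1$, and an Euler characteristic count gives $\dim H^{m-1}(M)=\mu_p(V\cap Z')$.

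The group $H^{m-1}$ of the link of $X_Z$ injects into $H^{m-1}(M)$, because the relative group is $H_c^{m-2}(M)=0$. By weights, its image restricts to zero on $\partial M$, which is the link of $X_{Z'}$. The restriction $H^{m-1}(M)\to H^{m-1}(\partial M)$ has rank $k(X_{Z'})$ by duality. □

**2.3**
Call a hypersurface $Z$ *admissible* if it is smooth and is transverse to $V$ outside $\Sigma$. By the weights of links,

$$P(Z):=\mathrm{Gr}^W_{n-1}H^{n-1}(X_Z)=W_{n-1}H^{n-1}(X_Z\setminus\Sigma).$$

The classes in $P(Z)$ are primitive on a resolution of $X_Z$. Indeed, they have compact support in the smooth set $\{w\neq0\}$, where $\mathcal O(1)$ is trivial. The restriction of $v\in I$ to $X_Z\setminus\Sigma$ thus lifts to a class $v^Z\in H^{n-1}(X_Z)$, whose image in $P(Z)$ is unique and has the type of $v$.

Let $Z_\varepsilon$ be a small deformation of $Z$ missing $\Sigma$, and let $M_p\subseteq X_{Z_\varepsilon}$ be the Milnor fibre at $p\in Z\cap\Sigma$. The class $v-\operatorname{sp}(v^Z)$ vanishes outside the Milnor fibres. Hence it is a sum of classes $v_p\in H^{n-1}_c(M_p)$ lifting $v|_{M_p}$. Define

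$$N_{Z,p}(v,v')=(-1)^{(n-1)(n-2)/2}\int_{M_p}(Cv)_p\cup\overline{v'_p},$$

and put $N_{Z,p}=0$ if $p\notin Z$.

This form does not depend on the lifts, and it depends only on the germ of $Z$ at $p$. It factors through restriction to the link of $X$ at $p$, so its rank is at most $k(X,p)$. The classes $\operatorname{sp}(v^Z)$ and the $v_p$ are mutually orthogonal, so

$$\deg Z\cdot Q(v)=Q(v^Z)+\sum_pN_{Z,p}(v).\tag{4}$$

We now fix $p$ and omit it from the notation.

LEMMA 5. *Let $Z$ be admissible and let $Z_t$ be a pencil with $Z_0=cZ$, where $c\geqslant1$. Suppose that $Z_t$ is admissible for small $t\neq0$, and that $Z$ and $Z_t$ meet $\Sigma$ at most in $p$. Then $cN_Z-N_{Z_t}$ is positive semidefinite, and the $I^s$ are orthogonal for it. If $c=1$, then*

$$\dim P(Z_t)^s-\dim P(Z)^s\geqslant\operatorname{rank}\,(N_Z-N_{Z_t})|_{I^s}.$$

*Proof.* The class $u(v)=v^{Z_t}-\operatorname{sp}(v^Z)\in P(Z_t)$ is flat and primitive, and its limit type is the type of $v$. A class $a\in H^{n-1}(X_Z)$ has compact support away from $\Sigma$. The integrals of $\operatorname{sp}(a)$ against $\bar v$ and against $\overline{\operatorname{sp}(v^Z)}$ therefore both equal $c\int_{X_Z}a\cup\bar v$. So $u(v)$ is orthogonal to $\operatorname{sp}(a)$, and (4) gives

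$$Q(u(v))=Q(v^{Z_t})-c\,Q(v^Z)=cN_Z(v)-N_{Z_t}(v).$$

Both assertions follow from §2.2. For the second, count the independent classes $\operatorname{sp}(a)$ and $u(v)$ of limit type $(s,n-1-s)$. □

LEMMA 6. *Let $Z_t$ be a family of smooth hypersurface germs through $p$, with $\mu_p(V\cap Z_0)$ finite. For small $t$,*

$$\operatorname{rank}(N_{Z_0}-N_{Z_t})\leqslant\mu_p(V\cap Z_0)-\mu_p(V\cap Z_t).$$

*Proof.* The adjacency of Milnor fibres gives an inclusion $\Lambda_t\subseteq\Lambda_0$ of their groups $H_c^{n-1}$, preserving the intersection form [Loo84, Chapter 7]. Its codimension is the right-hand side. The two lifts of $v$ differ by a vector in $\Lambda_t^\perp$, and $N_{Z_0}-N_{Z_t}$ is the intersection form evaluated on these differences. The rank of that form on $\Lambda_t^\perp$ is at most the codimension of $\Lambda_t$. □

**2.4**
Let $H=\{y=0\}$ be an admissible hyperplane through $p$, with Milnor fibre $M_p$ as above. Put

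$$\mu=\mu_p(V\cap H),\qquad\nu=\mu_p^{(n-1)}(V),\qquad\nu'=\mu_p^{(n-2)}(V).$$

Let $A=N_H$, let $B$ be the form of a general hyperplane through $p$, and let $R=A-B$.

PROPOSITION 7. *The forms $B$ and $R$ are positive semidefinite, the $I^s$ are orthogonal for them, and $A\leqslant Q$. Moreover,*

$$\operatorname{rank}A\leqslant\nu,\qquad\operatorname{rank}R\leqslant\mu-\nu,\qquad\operatorname{tr}R\leqslant\tfrac12(\mu-\nu),$$

$$\operatorname{rank}A|_{I^s}+\operatorname{rank}R|_{I^s}\leqslant\dim\mathrm{Gr}_F^sH^{n-1}(M_p)+k(X_H,p).\tag{5}$$

*Proof.* Let $\mathfrak m$ be the ideal of $p$. Put $\mathfrak a_i=(y)+\mathfrak m^{2^i}$ for $i\geqslant0$, and let $\mathfrak a_{-1}$ be the unit ideal. Let $Z_i$ be a general hypersurface of large degree in $\mathfrak a_i$. By Bertini's theorem, it is admissible and meets $\Sigma$ at most in $p$. Write $N_i=N_{Z_i}$, and $\mu_i=\mu_p(V\cap Z_i)$ for $i\geqslant0$.

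In each large degree, the members of $\mathfrak a_i$ that are smooth at $p$ and have minimal Milnor number form a connected set. By Lemma 6, they all have the form $N_i$. In particular, $N_i$ is independent of the degree, $N_0=B$, and $\mu_0=\nu$.

For large $i$, say $i=j$, the germ $(X,X_{Z_j},p)$ is equivariantly isomorphic to $(X,X_H,p)$. This follows from the finite determinacy of $h$ as a function on a manifold with boundary $H$ [AGV85, Chapter 17]. Thus $\mu_j=\mu$, and Lemma 6 gives $N_j=A$.

Apply Lemma 5 with $c=1$ to $\mathfrak a_{i+1}\subseteq\mathfrak a_i$, and with $c=2$ to $\mathfrak a_i^2\subseteq\mathfrak a_{i+1}$. We get

$$0\leqslant N_i\leqslant N_{i+1}\leqslant2N_i\qquad(i\geqslant0).$$

So $A\geqslant0$. The same holds at every point of $H\cap\Sigma$, and (4) gives $A\leqslant Q$.

The form $R_i=N_{i+1}-N_i$ satisfies $0\leqslant R_i\leqslant\frac12N_{i+1}\leqslant\frac12Q$, and it has rank at most $\mu_{i+1}-\mu_i$ by Lemma 6. Summing over $i\geqslant0$ gives the bounds on $R$. Lemma 4 gives the bound on $\operatorname{rank}A$.

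Finally, $B\leqslant A\leqslant2^jB$, so $A$ and $B$ have the same kernel. Take all the $Z_i$ of the same degree, and sum the last inequality of Lemma 5 over $-1\leqslant i<j$. This bounds the left side of (5) by $\dim P(Z_{-1})^s-\dim P(Z_j)^s$. Now use the exact sequence of mixed Hodge structures [Ste83]

$$H^{n-1}(X_Z)\longrightarrow H^{n-1}_{\lim}\longrightarrow\bigoplus_pH^{n-1}(M_p)\longrightarrow H^n(X_Z)\tag{6}$$

for $Z=Z_j$. The kernel of $H^{n-1}(X_{Z_j})\to P(Z_j)$ has dimension at most $k(X_{Z_j},p)=k(X_H,p)$, and (5) follows. □

## 3. A trace inequality with an assigned base point

PROPOSITION 8. *The eigenvalues $\beta_i$ of $B$ are less than $1$, and*

$$\sum_i\frac{\beta_i}{1-\beta_i}\leqslant\nu+2\nu'.$$

We prove this by applying Bessel's inequality to the class of a diagonal.

**3.1**
Take a general pencil $H_t=\{l_1=tl_2\}$ of hyperplanes through $p$, with axis $E$ and with $H=H_0$ general. The smooth points of $V$ whose tangent hyperplane contains $p$ form a set of dimension at most $n-2$. Hence the hyperplanes through $p$ that are tangent along a curve form a set of dimension at most $n-3$, and every $X_{H_t}$ has isolated singularities.

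Let $\mathcal X=\{(z,t)\mid z\in X_{H_t}\}\subseteq X\times\mathbb P^1$. It is smooth where $z\notin\Sigma$. Let $\widetilde{\mathcal X}$ be a resolution which is an isomorphism there. Choose a finite set $S\subseteq\mathbb P^1$ outside of which $H_t$ is general, $(\mathcal X,p\times\mathbb P^1)$ is topologically locally trivial, and $\widetilde{\mathcal X}\to\mathbb P^1$ is smooth.

For a general linear form $l_0$, put

$$X_\varepsilon=X\cap\{l_1=\varepsilon l_0\},\qquad\mathcal X_\varepsilon=\{(z,t)\in\mathcal X\mid z\in X_\varepsilon\},\qquad Y_\varepsilon=\mathcal X_\varepsilon\times_{\mathbb P^1}\mathcal X.$$

For small $\varepsilon\neq0$, the variety $\mathcal X_\varepsilon$ is smooth, and its map to $\mathbb P^1$ has no critical value in $S$. Thus $\widetilde Y_\varepsilon=\mathcal X_\varepsilon\times_{\mathbb P^1}\widetilde{\mathcal X}$ is a resolution of $Y_\varepsilon$, and the diagonal $\Delta\cong\mathcal X_\varepsilon$ lies in the smooth locus of $Y_\varepsilon$.

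The $Y_\varepsilon$ form a flat family of dimension $2n-2$, with central fibre

$$Y_0=(X_H\times X_H)\cup(X_E\times\mathcal X).$$

The limit of $\Delta$ is the diagonal of $\mathcal X_0=X_H\cup(X_E\times\mathbb P^1)$.

On $Y_\varepsilon$ we use the $(\lambda,\bar\lambda)$-eigenspace for $G\times G$. Its classes have compact support in the smooth set where $w\neq0$ in both factors. They are therefore annihilated by both hyperplane classes and by the exceptional divisors. Such a class is primitive on $\widetilde Y_\varepsilon$ as soon as it is annihilated by the class $\tau$ of a fibre over $\mathbb P^1$.

**3.2**
Let $\Delta_\lambda$ be the component of $[\Delta]$ in this eigenspace. The class $\tau\Delta$ is the diagonal of a general fibre $\Gamma$ of $\mathcal X_\varepsilon$, viewed in $\Gamma\times(X_{H_t}\setminus p)$. Its component in our eigenspace lies in $H_{n-2}(\Gamma)\otimes H_{n-2}(X_{H_t}\setminus p)$, which vanishes by (3). So $\Delta_\lambda$ is primitive.

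The normal bundle of $\Delta$ has the class $T_X-\mathcal O(1,1)$ in $K$-theory, and $\mathcal X_\varepsilon$ has type $(1,1)$ in $X_\varepsilon\times\mathbb P^1$. If $\eta$ is the hyperplane class, then

$$\Delta\cdot\Delta=\int_{X_\varepsilon}\frac{c(T_X)}{(1+\eta)^2}=\int_{X_\varepsilon}\frac{c(T_{X_\varepsilon})}{1+\eta}=1+(-1)^{n-1}(d-1)^n.$$

The last integral is the Euler characteristic of the complement of a general hyperplane in $X_\varepsilon$.

For $1\neq\zeta\in G$, the translate $\Delta_\zeta=(1\times\zeta)\Delta$ meets $\Delta$ cleanly along $w=0$, with excess class $T_V-\mathcal O(1,1)$. The same calculation for $V$ gives $\Delta\cdot\Delta_\zeta=1+(-1)^{n-2}(d-1)^{n-1}$. Hence

$$Q(\Delta_\lambda)=\frac{(-1)^{n-1}}{d}\,(\Delta\cdot\Delta-\Delta\cdot\Delta_\zeta)=(d-1)^{n-1}=b+b'.\tag{7}$$

**3.3**
We construct three families of primitive classes of limit type $(n-1,n-1)$.

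(a) Let $c$ run over lifts to $H^{n-1}(X_H)$ of an orthonormal basis of $P(H)$ consisting of vectors of pure type. By (3), $c$ lifts to $H_c^{n-1}(X_H\setminus X_E)$. Thus $c\times\bar c$ has compact support in the open subset $(X_H\setminus X_E)\times X_H$ of $Y_0$, on which $\tau$ vanishes. The specializations $\xi$ of these classes are orthonormal, and $|\int_\Delta\xi|=1$.

(b) Let $c$ run over lifts of a similar basis of $P(E):=\mathrm{Gr}^W_{n-2}H^{n-2}(X_E)$. Let $\gamma(c)\in H^n(\mathcal X)$ be the Gysin image of $c\times1$ from the divisor $(X_E\setminus p)\times\mathbb P^1$. The normal bundle of this divisor has degree $-1$ on $\mathbb P^1$, so $\gamma$ preserves $Q$. By (3), $\gamma(c)$ lifts to $H_c^n(\mathcal X\setminus X_H)$.

Thus $c\times\overline{\gamma(c)}$ has compact support in the open subset $X_E\times(\mathcal X\setminus X_H)$ of $Y_0$, on which $\tau$ vanishes. The specializations $\xi$ are again orthonormal, with $|\int_\Delta\xi|=1$. They are orthogonal to the classes in (a), since the supports are disjoint.

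(c) Let $v$ run over an orthonormal basis of $I$ consisting of eigenvectors of $B$ of pure type, and let $\beta$ be the eigenvalue of $v$. The class $v_p=v-\operatorname{sp}(v^H)$ on $X_\varepsilon$ is flat, its limit type is the type of $v$, and $Q(v_p)=\beta$.

Choose an open disc $\mathbb D\subseteq\mathbb P^1\setminus S$ containing all critical values of $\mathcal X_\varepsilon\to\mathbb P^1$. Over the complement of $\mathbb D$, the space $\mathcal X_\varepsilon$ retracts to a smooth fibre $\Gamma$, and $H^{n-1}(\Gamma)=0$. So $v_p$ lifts to a class with compact support over $\mathbb D$. Over $\mathbb D$ the family $\mathcal X$ is topologically a product with fibre $X_{H_t}$. We can therefore form

$$\xi=v_p\times\overline{v^{H_t}},$$

which is supported over $\mathbb D$ and is annihilated by $\tau$. By (4), these classes are mutually orthogonal, with

$$Q(\xi)=\beta(1-\beta),\qquad\Bigl|\int_\Delta\xi\Bigr|=\Bigl|\int_{X_\varepsilon}v_p\cup\bar v\Bigr|=\beta.$$

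To find the limit type of $\xi$, note that the images of the $v^{H_t}$ in the fibres of $\widetilde{\mathcal X}$ form a flat single-valued section over $\mathbb P^1\setminus S$. By the global invariant cycle theorem [Del71, 4.1.1], this section comes from a class $\tilde v$ on $\widetilde{\mathcal X}$ of the type of $v$. On $\widetilde Y_\varepsilon$ we have

$$\xi=\mathrm{pr}_1^*v_p\cup\mathrm{pr}_2^*\bar{\tilde v}.$$

So $\xi$ is the image of $v_p$ under a morphism of variations of Hodge structure, and it has limit type $(n-1,n-1)$.

For small $\varepsilon$, the class $v_p$ is supported in an arbitrarily small ball around $p$. The classes in (a) and (b) vanish on $\{p\}\times\mathcal X\subseteq Y_0$, so their specializations vanish where the first coordinate lies in such a ball. They are therefore orthogonal to $\xi$.

**3.4**
*Proof of Proposition 8.* By §2.2, $Q$ is positive semidefinite on the span of $\Delta_\lambda$ and the three families. The Cauchy–Schwarz inequality excludes $\beta=1$. Bessel's inequality and (7) give

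$$\dim P(H)+\dim P(E)+\sum_i\frac{\beta_i}{1-\beta_i}\leqslant b+b'.$$

The sequence (6), and its analogue for $E$, give

$$\dim P(H)\geqslant b-\nu-k(X_H,p),\qquad\dim P(E)\geqslant b'-\nu'-k(X_E,p).$$

Finally, $k(X_H,p)+k(X_E,p)\leqslant\nu'$ by Lemma 4. □

## 4. Proof of Theorem 3

**4.1**
The *suspension* of $V(f)$ is $V(f+y^d)$, where $y$ is a new variable. It again has isolated singularities and is not a cone. Suspension multiplies each Milnor number by $d-1$, and hence the polar degree as well, by (1). It therefore suffices to prove Theorem 3 after any number of suspensions.

In this section $V=V(f+y^d)\subseteq\mathbb P^n$, where $V_0=V(f)\subseteq\mathbb P^{n-1}$ is itself a suspension. The hyperplane $H=\{y=0\}$ is admissible and contains $\Sigma$. We apply §2.4 to $H$ at each $p\in\Sigma$, so that $\mu=\mu_p(V_0)$. Setting the other suspension variable equal to zero gives a section with Milnor number $\mu/(d-1)$. By semicontinuity and Lemma 4,

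$$\nu'\leqslant\frac{\mu}{d-1},\qquad k(X_H,p)\leqslant\frac{\mu}{d-1}.\tag{8}$$

The automorphisms $y\mapsto\zeta y$ act trivially on $X_H$. They have no invariants in $I$, since the quotient of $X\setminus\Sigma$ is the complement of a finite set in a projective space. Hence $I$ restricts to zero on $X_H\setminus\Sigma$, and (4) becomes

$$Q=\sum_pA_p.\tag{9}$$

Put $\kappa_p=\operatorname{rank}A_p$ and $r_p=\operatorname{rank}R_p$. The exact sequence

$$I\longrightarrow\bigoplus_pH^{n-1}(\text{link of }X\text{ at }p)\longrightarrow H_c^n(X\setminus\Sigma)$$

shows that $\sum\kappa_p\leqslant\dim I+\dim H^n(X\setminus\Sigma)$. Combining this with (2) and the trace of (9), we get

$$\operatorname{pol}(V)\geqslant b-\sum_p(2\operatorname{tr}A_p-\kappa_p).\tag{10}$$

**4.2**
We claim that at each point

$$2\operatorname{tr}A-\kappa\leqslant\frac\mu2+\frac{\nu'}{11}-\frac{\kappa-r}{100}.\tag{11}$$

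Choose an orthonormal basis of $(\ker A)^\perp$ whose last $\kappa-r$ vectors lie in $\ker R$. Let $a_i$ and $b_i$ be the diagonal entries of $A$ and $B$, so that $a_i\leqslant1$, and $a_i=b_i$ for $i>r$. The function $\varphi(x)=x/(1-x)$ is convex, so Proposition 8 gives $\sum\varphi(b_i)\leqslant\nu+2\nu'$. We have

$$2a_i-1\leqslant\frac{\varphi(b_i)}{22}+\frac5{11}+\frac9{22}+\frac2{11}(a_i-b_i)\qquad(i\leqslant r),$$

$$2a_i-1\leqslant\frac{\varphi(b_i)}{22}+\frac5{11}-\frac1{100}\qquad(i>r).$$

To check these, put $x=1-b_i$. For the first, the worst case is $a_i=1$, where the difference of the two sides is $(1-2x)^2/(22x)$. The second follows from

$$\frac1{22x}+2x\geqslant\frac2{\sqrt{11}}>\frac{13}{22}+\frac1{100}.$$

Now sum over $i$, and use $\kappa\leqslant\nu$, $r\leqslant\mu-\nu$ and $\operatorname{tr}R\leqslant\frac12(\mu-\nu)$. This proves (11).

*Proof of Theorem 3.* We may assume that $n$ is odd, so that $b\geqslant(d-1)^n/d$. For $d\geqslant3$,

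$$\frac12+\frac1{11(d-1)}\leqslant c:=\frac{d(d-1)}{2d^2-3d+2},$$

as this is equivalent to $(7d-6)(d-3)\geqslant0$. By (8), (10), (11) and (1),

$$(d-1)\operatorname{pol}(V_0)\geqslant\frac{(d-1)^n}d-c\Bigl((d-1)^{n-1}-\operatorname{pol}(V_0)\Bigr).$$

Solving gives $\operatorname{pol}(V_0)\geqslant\frac{d-2}{2d}(d-1)^{n-2}$. □

**4.3**
Let $b^s$ be the Hodge numbers of the middle cohomology of a general hyperplane section of $X$, so that $\sum b^s=b$. From now on, the implied constants depend only on $n$.

PROPOSITION 9. *If $V$ is a double suspension and $\operatorname{pol}(V)\leqslant\frac12(d-1)^{n-1}$, then, for every $\lambda\neq1$ and every $s$,*

$$\dim I^s=\tfrac12b^s+O(d^{n-2}).$$

*Proof.* We have $\sum_p\mu_p(V_0)\leqslant(d-1)^{n-1}$ and $b=(d-1)^{n-1}+O(d^{n-2})$. So (8), (10) and (11) give

$$\sum_p(\kappa_p-r_p)=O(d^{n-2}).$$

Let $\kappa_p^s\geqslant r_p^s$ be the ranks of $A_p$ and $R_p$ on $I^s$. The space $H^n(X_H)$ is dual to the analogue of $I$ for $V_0$, so its dimension is at most $b'=O(d^{n-2})$. Sum (5) over $p$, and use (8) and the sequence (6) for $H$. We obtain

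$$\sum_p(\kappa_p^s+r_p^s)\leqslant b^s+O(d^{n-2}).$$

By (9), it follows that $2\dim I^s\leqslant2\sum_p\kappa_p^s\leqslant b^s+O(d^{n-2})$ for each $s$. On the other hand, (2) gives

$$\sum_s\dim I^s\geqslant b-\operatorname{pol}(V)\geqslant\tfrac12b-O(d^{n-2}).$$

Together these prove the assertion. □

## 5. Proof of Theorem 2

Until §5.4, $V$ is a double suspension with $\operatorname{pol}(V)\leqslant\frac12(d-1)^{n-1}$, and $d$ is large in terms of $n$.

**5.1**
Choose $j$ prime to $d$ with $d/2-2\leqslant j\leqslant d/2$, and let $\lambda$ be the character of $w^{-j}$. It is faithful, and $b^{n-1}=\binom{j-1}{n-1}$. The space $I^{n-1}$ consists of the holomorphic $(n-1)$-forms of character $\lambda$ on a resolution of $X$. By Proposition 9, as $d\to\infty$,

$$\dim I^{n-1}=\Bigl(\frac12+o(1)\Bigr)\binom{j-1}{n-1}.\tag{12}$$

For $\omega\in I^{n-1}$, the invariant form $w^j\omega$ descends to $\mathbb P^n\setminus\Sigma$ and extends to a section $\alpha$ of $\Omega^{n-1}_{\mathbb P^n}(j)$. Thus $\alpha$ is the contraction of the volume form of $\mathbb C^{n+1}$ with the Euler field and a vector field $\delta_\omega$ of degree $j-n$.

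Since $\omega$ is closed, $h$ divides $dh\wedge\alpha$, and therefore $h$ divides $\delta_\omega h$. After subtracting a multiple of the Euler field, we may assume that $\delta_\omega h=0$.

The $n+1$ partial derivatives of $h$ generate an ideal of height at least $n$, so their second Koszul homology vanishes. The coefficients of the cycle $\delta_\omega\wedge\delta_{\omega'}$ therefore lie in the Jacobian ideal. They have degree $2(j-n)<d-1$, so they are zero. Consequently

$$\delta_\omega=g_\omega\delta,\qquad\delta h=0,$$

for a single vector field $\delta$ with coprime coefficients. The forms $g_\omega$ make up a vector space $L\cong I^{n-1}$, and their degree is at most $j-n$.

Since $h$ is irreducible and $\delta$ has degree less than $d$, the field $\delta$ is not a multiple of the Euler field along any divisor. Indeed, if $\delta=g\delta'+g'\cdot\text{Euler}$, then $\delta h=0$ forces $g$ to divide $g'$. So $\delta$ defines a foliation of $\mathbb P^n$ by curves whose singular set has codimension at least two.

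**5.2**
The forms $\omega$ are closed, so the ratios of elements of $L$ are first integrals. If the image of the map defined by $L$ had dimension at most $n-2$, then $L$ would inject into the forms on a general $\mathbb P^{n-2}$. This contradicts (12).

The leaves are therefore algebraic. They are the fibres of a rational map $\rho:\mathbb P^n\dashrightarrow T$, with $\dim T=n-1$ and with irreducible general fibre, of degree $e$ say. For a general hyperplane $H$, the map $H\dashrightarrow T$ has degree $e$.

Suppose $e\geqslant3$. For a general ratio $x$ of linear forms on $H$, the functions $1,x,x^2$ are linearly independent over $\mathbb C(T)$. Then $3\dim L$ is at most the dimension of the space of forms of degree $j-n+2$ on $H$, which is $\binom{j+1}{n-1}$. This contradicts (12), so $e\leqslant2$.

Write a nonzero $\omega$ as $\psi\cdot\rho^*\omega_T$, where $\omega_T$ is a rational top form on $T$ and $\psi\in\mathbb C(X)$. The function $\psi$ has character $\lambda$, and $\psi^d\in\mathbb C(T)$ because $\omega$ is closed. Since $\lambda$ is faithful,

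$$\mathbb C(X)=\mathbb C(\mathbb P^n)(\psi),\qquad\mathbb C(X_H)=\mathbb C(H)(\psi).$$

If $e=1$, this gives a rational retraction of $X$ onto $X_H$. Every holomorphic form on $X_H$ then extends to a resolution of $X$, so $\dim I^{n-1}=b^{n-1}$, contrary to (12). Thus $e=2$.

The covering involution $\sigma$ of $H\dashrightarrow T$ lifts to a birational involution of $X_H$ which fixes $\psi$ and commutes with $G$. Now $X_H$ is a smooth hypersurface of dimension at least three with ample canonical class. Its birational automorphisms are therefore biregular, and hence linear. It follows that $\sigma$ is linear.

**5.3**
Let $r$ be the degree of $\delta$. We have $r\geqslant1$, since the leaves are not lines. The foliation is tangent to $H=\{l=0\}$ along the divisor $\delta(l)|_H=0$, of degree $r$.

The pairs $(z,H)$, with $z$ a regular point of the foliation and $H$ tangent to the leaf at $z$, form a smooth irreducible variety. Hence, for general $H$, the tangency divisor is reduced. For the same reason, at the general point $z$ of each of its components, the leaf is a smooth conic meeting $H$ only at $z$. So $\sigma$ fixes the tangency divisor pointwise.

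A linear involution of $H$ fixes at most one hypersurface, and that hypersurface is a hyperplane. We conclude that $r=1$ and that $\sigma$ is a reflection, with centre $o_H\in H$ say. From now on we regard $\delta$ as a matrix.

We claim that $\delta$ is nilpotent. Otherwise its semisimple part $\delta_s\neq0$ annihilates $h$ and generates a torus acting on $U$, with fixed locus $U\cap\mathbb P(\ker\delta_s)$. Since $V$ is not a cone, this linear space has dimension at most $n-2$. The Euler characteristic of a hypersurface complement is the alternating sum of the polar degrees of general linear sections [DP03], so $\chi(U)=O(d^{n-2})$. Then

$$\operatorname{pol}(V)=b+(-1)^n\chi(U)=(d-1)^{n-1}+O(d^{n-2}),$$

a contradiction.

The leaf through a general vector $z$ spans the $\delta$-invariant space $\Pi_z=\langle z,\delta z,\delta^2z\rangle$, of dimension three. A general leaf meets $H$ in two points exchanged by $\sigma$, and the line joining them passes through $o_H$.

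Let $\Pi$ be the intersection of all the general $\Pi_z$. It is $\delta$-invariant and contains $o_H$ for every general $H$. Hence $\dim\Pi\geqslant2$. As the $\Pi_z$ are not all equal, $\dim\Pi=2$ and $\Pi_z=\Pi+\mathbb Cz$.

Thus $\delta$ acts on $\mathbb C^{n+1}/\Pi$ by a scalar, which must be zero. So $\delta$ has rank at most two, while $\delta^2\neq0$. It therefore has exactly one nonzero Jordan block, of size three.

**5.4**
*Proof of Theorem 2.* Apply the above to the double suspension $h+y_1^d+y_2^d$ of the given form. The terms of degree at least two in $y_1,y_2$ in the equation $\delta(h+y_1^d+y_2^d)=0$ show that $\delta y_1=\delta y_2=0$. The terms of degree one show that the coefficients of $\delta$ do not involve $y_1,y_2$, because the partial derivatives of $h$ are linearly independent.

So $\delta$ acts on the original variables only. In suitable coordinates,

$$\delta=z_1\frac{\partial}{\partial z_2}-2z_2\frac{\partial}{\partial z_0}.$$

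The kernel of this derivation is $\mathbb C[q,z_1,z_3,\ldots,z_n]$. □

## 6. Projective hypersurfaces with least polar degree

**6.1**
The next statement holds in every degree $d\geqslant3$. For a binary form, we take (1) as the definition of the polar degree; it is the number of distinct roots minus one.

PROPOSITION 10. *Let $n\geqslant4$, and suppose that $h=\Phi(q,z_1,z_3,\ldots,z_n)$ defines a hypersurface $V$ with isolated singularities. Let $V_1\subseteq\mathbb P^{n-2}$ and $V_2\subseteq\mathbb P^{n-3}$ be defined by $\Phi(z_2^2,0,z_3,\ldots,z_n)$ and $\Phi(0,0,z_3,\ldots,z_n)$. Then $V_1$ and $V_2$ have isolated singularities, and*

$$2\operatorname{pol}(V)=d(d-2)(d-1)^{n-3}+\operatorname{pol}(V_1)+\operatorname{pol}(V_2).$$

*Proof.* Take a general linear form as the new $z_0$, and complete the square in $z_2$. This changes $q$ by $z_1$ times a linear form in $z_1,z_3,\ldots,z_n$. It preserves the shape of $h$, as well as $V_1$ and $V_2$. So we may assume that $H=\{z_0=0\}$ is general.

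Then $V'=V\cap H$ is smooth. Its equation is even in $z_2$, so $V''=V'\cap\{z_2=0\}$ is smooth as well. Since $V_1$ and $V_2$ are the sections of $V'$ and $V''$ by $z_1=0$, they have isolated singularities.

We compute $\chi(U\setminus H)$. The part where $z_1=0$ is the complement of a cone in affine space, and contributes zero. On the rest, set $z_1=1$ and project to $(q,z)=(q,z_3,\ldots,z_n)$. The fibre is $\{z_2\mid z_2^2\neq q\}$, with Euler characteristic $-1$ if $q\neq0$ and $0$ if $q=0$. Therefore

$$\chi(U\setminus H)=-\chi\{q\neq0,\ \Phi(q,1,z)\neq0\}=\chi\{q\neq0,\ \Phi(q,1,z)=0\}=\tfrac12\Bigl(\chi(V'\setminus V_1)-\chi(V''\setminus V_2)\Bigr).$$

Let $m_1$ and $m_2$ be the total Milnor numbers of $V_1$ and $V_2$. The usual formula for the Euler characteristic of a hypersurface with isolated singularities gives

$$\chi(V'\setminus V_1)=1+(-1)^n\bigl((d-1)^{n-1}-m_1\bigr),\qquad\chi(V''\setminus V_2)=1-(-1)^n\bigl((d-1)^{n-2}-m_2\bigr).$$

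Now substitute $m_1=(d-1)^{n-2}-\operatorname{pol}(V_1)$ and $m_2=(d-1)^{n-3}-\operatorname{pol}(V_2)$. □

By Huh's inequality, $V_1$ and $V_2$ have polar degree zero exactly when they are cones. This gives the description of equality in §1.2.

*Example* 11. Put $k=\lfloor d/2\rfloor$. For $n\geqslant4$, let

$$h=q^kz_3^{d-2k}+z_3^d+z_1z_4^{d-1}+z_1^d+z_5^d+\cdots+z_n^d.$$

The polynomial $\phi(q,z_3)=q^kz_3^{d-2k}+z_3^d$ has only the origin as a critical point. At a singular point of $V$ we have $z_1\phi_q=z_2\phi_q=\phi_{z_3}=0$. If $\phi_q\neq0$ there, then $q=0$, hence $z_3=0$ and $\phi_q=0$, which is absurd. So $q=z_3=0$, and the remaining partial derivatives leave only the point $(1:0:\cdots:0)$.

As $h$ depends on $z_0$, the hypersurface is not a cone. The equations of $V_1$ and $V_2$ do not involve $z_4$. Hence

$$\operatorname{pol}(V)=\tfrac12d(d-2)(d-1)^{n-3}.$$

For $n=4$ and $d=3$, this is the cubic threefold with a $T_{2,6,6}$ point noted in [Huh14, §4.4].

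For $n=2$, Płoski's curve $q^kz_1^{d-2k}+z_1^d=0$ has polar degree $k$. For $n=3$ and odd $d$, its suspension has polar degree $\frac12(d-1)^2=\lceil\frac12d(d-2)\rceil$. For $n=3$ and even $d$, take $q^k+z_1^d+z_1z_3^{d-1}$. Its suspension is the threefold above, so its polar degree is $\frac12d(d-2)$.

**6.2**
*Proof of Theorem 1.* Example 11 proves the last assertion. For $n\geqslant4$, the inequality follows from Theorem 2 and Proposition 10, since $d(d-2)<(d-1)^2$. For $n=2$ it is the bound $\operatorname{pol}(V)\geqslant\lfloor d/2\rfloor$ of [Shi15]. For cubic surfaces it follows from [Huh14, Theorems 1 and 4], which exclude polar degrees $0$ and $1$.

It remains to treat a normal surface $V$ of degree $d\geqslant4$. Let $\Gamma$ be a general plane section, of genus $g=\binom{d-1}2$. Let $\widetilde V$ be a resolution, with irregularity $\iota$. We have $b_1(V)=0$ and $b_3(V)=b_1(V\setminus\Sigma)=2\iota$, so

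$$\operatorname{pol}(V)=\chi(V\setminus\Gamma)-1=2g-2\iota+b_2(V)-1\geqslant2g-2\iota.$$

If $\iota=0$, we are done. If $\widetilde V$ is not ruled, then $p_g\geqslant\iota-1$ and $b_2(V)\geqslant2p_g+1$. This gives $\operatorname{pol}(V)\geqslant d(d-3)\geqslant\frac12d(d-2)$.

Otherwise $\widetilde V$ is ruled over a curve of genus $\iota>0$, onto which $\Gamma$ maps with some degree $e$.

- Suppose $e=1$. The rulings are lines. Since $V$ is not a cone, a general one misses $\Sigma$. Adjunction then gives $d-4=-2$, which is impossible.
- Suppose $e=2$. The covering involution of the smooth plane curve $\Gamma$ is linear, and it fixes the $d$ distinct points of $\Gamma$ on its axis. The Riemann–Hurwitz formula gives $2g-2\iota\geqslant g-1+\frac d2=\frac12d(d-2)$.
- Suppose $e\geqslant3$. Then $2g-2\iota\geqslant\frac23d(d-3)$, which suffices for $d\geqslant6$. For $d=5$ we have $g=6$ and $\iota\leqslant2$, and for $d=4$ we have $g=3$ and $\iota\leqslant1$. These also suffice. □

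**6.3**
The largeness of $d$ was used only in Section 5, where the number of holomorphic forms has to dominate the error term in Proposition 9. Proposition 10 and Example 11 need no such restriction, and we expect that Theorem 1 does not either.

CONJECTURE 12. *The inequality of Theorem 1 holds for all $n\geqslant4$ and $d\geqslant3$.*

It holds for cubic threefolds by [Huh14] and [SST21].
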